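\documentclass[10pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\def\id{\mathrm{id}}
\def\tr{\mathrm{Tr}}
\def\ccc{\mathbb{C}}
\def\rr{\mathbb{R}}
\def\pp{\mathbb{P}}
\def\pt{\partial}
\def\bpt{\overline{\pt}}
\def\ud{\mathrm{d}}
\def\bzeta{\overline{\zeta}}
\def\bxi{\overline{\xi}}
\def\btheta{\overline{\theta}}
\def\vol{\mathrm{vol}}

\title{Torsional Local Models of Heterotic Strings via Moving Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The geometry of heterotic compactifications with torsion is governed by the \emph{Strominger system} \cite{strominger, hull}. Its background is a complex 3-fold $X$ with a nowhere vanishing holomorphic $(3,0)$-form $\Omega$, and its unknowns are a Hermitian metric $\omega$ on $X$ and a Hermitian holomorphic vector bundle $E\to X$. In the formulation of Li-Yau \cite{liyau}, the equations read
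\begin{gather}
\label{hym}F\wedge\omega^2=0,\quad F^{0,2}=F^{2,0}=0,\\
\label{ac}i\pt\bpt\omega=\frac{\alpha'}{4}\big(\tr(R\wedge R)-\tr(F\wedge F)\big),\\
\label{cb}\ud(\|\Omega\|_\omega\cdot\omega^2)=0.
\end{gather}
Here $\alpha'>0$ is a given constant, while $R$ and $F$ are the curvatures of the Chern connections of $(T^{1,0}X,\omega)$ and $E$. In this order, they are called the \emph{Hermitian-Yang-Mills}, \emph{anomaly cancellation} and \emph{conformally balanced} equations.

Li-Yau \cite{liyau} obtained solutions by perturbing K\"ahler ones, and Fu-Yau \cite{fuyau} found solutions on non-K\"ahler torus bundles over K3 surfaces. A large supply of noncompact examples is due to Fei \cite{fei}. He proved that the system is solvable on the complement $Y$ of any one fiber of the twistor fibration of any hyperk\"ahler 4-manifold $N$. Both $\ccc^3$ and the resolved conifold arise in this way.

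The hard part of Fei's proof is the evaluation of $\tr(R\wedge R)$. Starting from a K\"ahler potential on $N$, he derives a $\bpt$-system for a holomorphic coframe of $Y$, inverts the Gram matrix of that coframe, and arrives at an expression for $R$ with eleven terms, which then has to be squared. The gauge bundle is extracted from the result, and a further analysis of the $\bpt$-system is needed for (\ref{hym}). The later treatments known to us \cite{fhp, fhpflow, feisurvey} refer back to this calculation.

We give a short proof of Fei's theorem, which keeps his ansatz but uses neither coordinates on $N$ nor holomorphic frames. An $SU(2)$-coframe on $N$ yields a unitary coframe on $Y$, and a single exterior derivative exhibits the Chern connection in block form. Up to scalar 1-forms, its diagonal part is the Levi-Civita connection of $N$, which we take as the gauge field. Its off-diagonal block $\psi$ adds $-2\pt\bpt(\psi^*\wedge\psi)$ to $\tr(R\wedge R)$. The point is that $\psi$ is essentially the conjugate of the coframe itself, so $\psi^*\wedge\psi$ is proportional to the fiber part of $\omega$. Anomaly cancellation then amounts to fixing one constant.

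The tools are classical. The description of $(1,0)$-forms on the twistor space comes from \cite{hklr}, and pulling back anti-self-dual connections is the twistor correspondence of \cite{ahs}. Moving frames were applied to twistor spaces by Jensen-Rigoli \cite{jr} and Fu-Zhou \cite{fuzhou}. The identity for the contribution of $\psi$ goes back to Bott-Chern \cite{bottchern} and Deligne \cite{deligne}; see \cite[Section 4]{tamvakis}. We prove it below, so that the argument relies only on the definition of the twistor space and textbook facts about connections.

Section \ref{s2} introduces the coframe and the Bott-Chern identity. The three equations are solved in Section \ref{s3}, which ends with the main theorem. Section \ref{s4} contains examples and is not needed for the proof.

\section{Preliminaries}\label{s2}

For a matrix $M$ of differential forms, $M^*$ is its conjugate transpose. A connection matrix $\Gamma$ has curvature $\ud\Gamma+\Gamma\wedge\Gamma$. Pullbacks under projections are omitted from the notation.

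\subsection{A Coframe on the Twistor Space}

Let $(N,g_N,I,J,K)$ be a hyperk\"ahler 4-manifold, with $IJ=K$ and K\"ahler forms $\omega_I=g_N(I\cdot,\cdot)$, $\omega_J$, $\omega_K$. For $\zeta\in\ccc$ put
\[s=1+|\zeta|^2,\qquad(\alpha,\beta,\gamma)=\frac{1}{s}\big(1-|\zeta|^2,\ \zeta+\bzeta,\ i(\bzeta-\zeta)\big),\qquad\omega'=\alpha\omega_I+\beta\omega_J+\gamma\omega_K.\]
The twistor space \cite{ahs, hklr} is the complex 3-fold $Z=\ccc\pp^1\times N$ whose complex structure is standard along $\ccc\pp^1$ and equals $\alpha I+\beta J+\gamma K$ along $\{\zeta\}\times N$. Let $Y$ be the complement of a fiber of $Z\to\ccc\pp^1$. After rotating $(I,J,K)$ by an element of $SO(3)$, this fiber lies over $\zeta=\infty$. Thus $Y=\ccc\times N$ as a smooth manifold.

Take a local unit vector field $v$ on $N$, let $x_0,\dots,x_3$ be the 1-forms dual to $v,Iv,Jv,Kv$, and form the column $\xi=(x_0+ix_1,\ x_2+ix_3)^T$. Then
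\[g_N=|\xi_1|^2+|\xi_2|^2,\qquad\omega_I=\frac{i}{2}\xi^T\wedge\bxi,\qquad\omega_J+i\omega_K=\xi_1\wedge\xi_2.\]
These tensors are parallel. Hence the Levi-Civita connection on $T^{1,0}(N,I)$ is given, in the frame dual to $\xi$, by an $\mathfrak{su}(2)$-valued 1-form $A$. Set
\[\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\eta=i\epsilon\bxi.\]
The connection is torsion-free, and $\epsilon\overline{A}=A\epsilon$ because $A$ takes values in $\mathfrak{su}(2)$. Therefore
\begin{equation}\label{lc}
\ud\xi=-A\wedge\xi,\qquad\ud\eta=-A\wedge\eta.
\end{equation}
On $Y$ we shall work with the two columns
\[\theta=\xi+\zeta\eta=\begin{pmatrix}\xi_1+i\zeta\bxi_2\\ \xi_2-i\zeta\bxi_1\end{pmatrix},\qquad\phi=i\epsilon\btheta=\eta-\bzeta\xi.\]

\begin{lemma}\label{coframe}
The forms $\theta_1,\theta_2,\ud\zeta$ are a local basis of $(1,0)$-forms on $Y$. They satisfy
\begin{align}
\label{kform}\frac{i}{2}\theta^T\wedge\btheta&=s\,\omega',\\
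\label{sympl}\theta_1\wedge\theta_2&=(\omega_J+i\omega_K)-2\zeta\omega_I-\zeta^2(\omega_J-i\omega_K),\\
\label{str}\ud\theta&=-A\wedge\theta+\pt\log s\wedge\theta-s^{-1}\phi\wedge\ud\zeta.
\end{align}
\end{lemma}
\begin{proof}
Multiplying out, we find $|\theta_1|^2+|\theta_2|^2=s\,g_N$ and
\begin{align*}
\frac{i}{2}\theta^T\wedge\btheta&=(1-|\zeta|^2)\omega_I+\bzeta\,\xi_1\wedge\xi_2+\zeta\,\bxi_1\wedge\bxi_2,\\
\theta_1\wedge\theta_2&=\xi_1\wedge\xi_2-2\zeta\omega_I-\zeta^2\,\bxi_1\wedge\bxi_2,
\end{align*}
which are (\ref{kform}) and (\ref{sympl}). So on $\{\zeta\}\times N$ the column $\theta/\sqrt{s}$ is a unitary $(1,0)$-coframe for the almost Hermitian structure with metric $g_N$ and fundamental form $\omega'$, that is, for $\alpha I+\beta J+\gamma K$. This proves the first claim. Finally, (\ref{lc}) gives $\ud\theta=-A\wedge\theta+\ud\zeta\wedge\eta$, and substituting $s\eta=\bzeta\theta+\phi$ yields (\ref{str}).
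\end{proof}

In particular $\phi$ has type $(0,1)$, and
\[\Omega=\theta_1\wedge\theta_2\wedge\ud\zeta\]
is a nowhere vanishing $(3,0)$-form. By (\ref{sympl}) it is globally defined and closed, hence holomorphic.

\subsection{An Identity of Bott and Chern}

\begin{lemma}\label{bc}
Suppose that the Chern connection of a Hermitian holomorphic vector bundle is given in a local unitary frame by
\begin{equation}\label{block}
\Gamma=\begin{pmatrix}P&\psi\\-\psi^*&q\end{pmatrix},
\end{equation}
where $q$ is a scalar 1-form and $\psi$ is a column of $(0,1)$-forms. Let $R$ be its curvature and let $F_P=\ud P+P\wedge P$. Then
\[\tr(R\wedge R)=\tr(F_P\wedge F_P)+(\ud q)^2-2\pt\bpt(\psi^*\wedge\psi).\]
\end{lemma}
\begin{proof}
Put $\chi=\psi^*\wedge\psi$. Let $D$ be the covariant exterior derivative defined by the diagonal blocks, so that $D\psi=\ud\psi+P\wedge\psi+\psi\wedge q$ and $D\psi^*=\ud\psi^*+q\wedge\psi^*+\psi^*\wedge P$. Then
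\[R=\begin{pmatrix}F_P-\psi\wedge\psi^*&D\psi\\-D\psi^*&\ud q-\chi\end{pmatrix}.\]
Since $\tr(F_P\wedge\psi\wedge\psi^*)=-\psi^*\wedge F_P\wedge\psi$ and $\tr\big((\psi\wedge\psi^*)^2\big)=-\chi^2$, we get
\[\tr(R\wedge R)=\tr(F_P\wedge F_P)+(\ud q)^2-2\big[\ud q\wedge\chi-\psi^*\wedge F_P\wedge\psi+D\psi^*\wedge D\psi\big].\]
As blocks of a Chern curvature, $D\psi$ and $D\psi^*$ have type $(1,1)$. The $(1,2)$-part of $\ud\chi=D\psi^*\wedge\psi-\psi^*\wedge D\psi$ is therefore $\bpt\chi=D\psi^*\wedge\psi$. Applying $\ud$ gives
\[\pt\bpt\chi=D^2\psi^*\wedge\psi+D\psi^*\wedge D\psi.\]
This is the expression in square brackets, because $D^2\psi^*=\ud q\wedge\psi^*-\psi^*\wedge F_P$.
\end{proof}

\section{Solving the Strominger System}\label{s3}

As gauge bundle $E$ we take the pullback of $T^{1,0}(N,I)$ under the smooth projection $Y\to N$, with the pulled back metric and connection $A$. Its curvature is $F=\ud A+A\wedge A$, and $\tr F=0$. Proposition \ref{instanton} will show that $A$ is the Chern connection of a holomorphic structure on $E$.

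For the metric we use the ansatz of \cite{fei}. Given smooth functions $g:\ccc\to\rr$ and $h:N\to\rr$, let
\begin{equation}\label{ansatz}
\omega=\omega_V+e^{2g}\omega_{\ccc\pp^1},\qquad\text{where}\quad\omega_V=\frac{e^{2h+g}}{s^2}\,\omega',\quad\omega_{\ccc\pp^1}=\frac{2i}{s^2}\,\ud\zeta\wedge\ud\bzeta.
\end{equation}
Constant $g$ and $h$ suffice for the main theorem, but the general case takes no more work. By (\ref{kform}) we have $\omega=\frac{i}{2}\Theta^T\wedge\overline{\Theta}$ for the unitary coframe
\[\Theta=\begin{pmatrix}a\theta\\ b\,\ud\zeta\end{pmatrix},\qquad a=\left(\frac{e^{2h+g}}{s^3}\right)^{1/2},\qquad b=\frac{2e^g}{s}.\]

\subsection{The Conformally Balanced Equation (\ref{cb})}

Since $\Theta_1\wedge\Theta_2\wedge\Theta_3=a^2b\,\Omega$, the norm $\|\Omega\|_\omega$ is a constant multiple of $s^4e^{-2h-2g}$. Using $\omega'\wedge\omega'=2\vol_N$, we see that $\|\Omega\|_\omega\cdot\omega^2$ is a constant multiple of
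\[e^{2h}\vol_N+s^2e^g\,\omega_{\ccc\pp^1}\wedge(\alpha\omega_I+\beta\omega_J+\gamma\omega_K).\]
The first term is a form of top degree on $N$. The second is a sum of products of a form of top degree on $\ccc$ with a closed form on $N$. Both are closed, so (\ref{cb}) holds for all $g$ and $h$.

\subsection{The Chern Connection and the Anomaly Cancellation (\ref{ac})}

\begin{prop}\label{curv}
The Chern curvature of the metric (\ref{ansatz}) satisfies
\begin{equation}\label{trrr}
\tr(R\wedge R)=\tr(F\wedge F)+8(\pt\bpt\log a)^2+i\pt\bpt(e^{-2g}\omega_V).
\end{equation}
\end{prop}
\begin{proof}
In the frame dual to $\Theta$, the Chern connection is the unique skew-Hermitian matrix $\Gamma$ of 1-forms whose torsion $\ud\Theta+\Gamma\wedge\Theta$ has no $(1,1)$-part. We claim that it is the matrix (\ref{block}) with
\[P=A+\big((\pt-\bpt)\log a\big)\,\id,\qquad q=(\pt-\bpt)\log b,\qquad\psi=\frac{a}{bs}\,\phi.\]
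This matrix is skew-Hermitian. By (\ref{str}), the two blocks of its torsion are
\begin{align*}
\ud(a\theta)+P\wedge a\theta+\psi\wedge b\,\ud\zeta&=\pt\log(a^2s)\wedge a\theta,\\
\ud(b\,\ud\zeta)-\psi^*\wedge a\theta+q\wedge b\,\ud\zeta&=2\pt b\wedge\ud\zeta-\psi^*\wedge a\theta.
\end{align*}
Both have type $(2,0)$, since $\psi$ has type $(0,1)$. This proves the claim.

We now evaluate the three terms of Lemma \ref{bc}. From $F_P=F-2(\pt\bpt\log a)\,\id$ and $\tr F=0$ we get
\[\tr(F_P\wedge F_P)=\tr(F\wedge F)+8(\pt\bpt\log a)^2.\]
Next, $(\ud q)^2=0$ because $q$ is a form on $\ccc$. Lastly, $\phi=i\epsilon\btheta$ and $bs=2e^g$ give
\[\psi^*\wedge\psi=\frac{a^2}{4e^{2g}}\,\theta^T\wedge\btheta=-\frac{i}{2}e^{-2g}\omega_V.\qedhere\]
\end{proof}

The form $e^{2g}\omega_{\ccc\pp^1}$ is closed, so $\pt\bpt\omega=\pt\bpt\omega_V$. By (\ref{trrr}), Equation (\ref{ac}) is therefore equivalent to
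\begin{equation}\label{reduced}
i\pt\bpt\left(\Big(1-\frac{\alpha'}{4}e^{-2g}\Big)\omega_V\right)=2\alpha'(\pt\bpt\log a)^2.
\end{equation}
The left side vanishes if $e^{2g}=\alpha'/4$. The right side vanishes if $h$ is constant, for then $a$ is a function on $\ccc$.

\subsection{The Hermitian-Yang-Mills Equation (\ref{hym})}

\begin{prop}\label{instanton}
The curvature $F$ satisfies (\ref{hym}) for all $g$ and $h$, and $A$ is the Chern connection of a holomorphic structure on $E$.
\end{prop}
\begin{proof}
Differentiating (\ref{lc}) gives $F\wedge\xi=F\wedge\eta=0$, whence
\[F_{j1}\wedge\theta_1+F_{j2}\wedge\theta_2=0,\qquad j=1,2.\]
Wedging with $\theta_2$ or $\theta_1$, we find $F_{jk}\wedge\theta_1\wedge\theta_2=0$ for every entry of $F$. In particular $F\wedge\Omega=0$, which says that $F^{0,2}=0$. As $F$ is skew-Hermitian, $F^{2,0}=0$ as well. A unitary connection with curvature of type $(1,1)$ is the Chern connection of a unique holomorphic structure \cite[Chapter I]{kobayashi}.

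Since $F$ does not depend on $\zeta$, its entries wedge to zero with each coefficient of the polynomial (\ref{sympl}), hence with $\omega_I$, $\omega_J$ and $\omega_K$. Thus $F\wedge\omega'=0$. Every term of $\omega^2$ contains $\omega'$ as a factor, so $F\wedge\omega^2=0$.
\end{proof}

Taking $e^{2g}=\alpha'/4$ and $h$ constant, and writing $c=e^{2h+g}$, we have solved all three equations. This proves the main theorem of \cite{fei}.

\begin{thm}[Fei]\label{main}
Let $N$ be any hyperk\"ahler 4-manifold, and let $Y$ be its twistor space with any one fiber of $Z\to\ccc\pp^1$ removed. For every $\alpha'>0$, the Strominger system (\ref{hym}, \ref{ac}, \ref{cb}) has a solution on $Y$. Explicitly, for each constant $c>0$ it is solved by the non-K\"ahler metric
\[\omega=\frac{1}{(1+|\zeta|^2)^2}\left(c\,(\alpha\omega_I+\beta\omega_J+\gamma\omega_K)+\frac{i\alpha'}{2}\,\ud\zeta\wedge\ud\bzeta\right),\]
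together with the pullback $E$ of $T^{1,0}(N,I)$ and of its Levi-Civita connection.
\end{thm}

\begin{rmk}
Our gauge bundle agrees with the one in \cite{fei}. Indeed, (\ref{str}) shows that $\bpt\theta\equiv-A^{0,1}\wedge\theta$ modulo $\ud\zeta$. Hence $\xi_k\mapsto\theta_k$ identifies $E^*\cong E$ holomorphically with the relative cotangent bundle of $Y\to\ccc$, carrying its fiberwise hyperk\"ahler metric divided by $s$. Equation (\ref{reduced}) also recovers Fei's criterion for nonconstant $h$: when $e^{2g}=\alpha'/4$, the system is solved exactly if $(\pt\bpt\log a)^2=0$. His function $B$ is our $a^{-2}$.
\end{rmk}

\begin{rmk}
The arXiv text of \cite{fei} has $e^{2g}=\alpha'/2$ in place of $\alpha'/4$. The difference comes from the 2-form called $W$ there. It is recorded as $2i\omega'/s$, whereas (\ref{trrr}) corresponds to $i\omega'/s$. At $\zeta=0$ the expression defining $W$ equals $i\omega_I$, in agreement with the latter value. The existence statement is not affected.
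\end{rmk}

\section{Some Examples}\label{s4}

\subsection{$\ccc^3$ and the Resolved Conifold}

For flat $N=\ccc^2$ with coordinates $u_1,u_2$, we may take $\xi_k=\ud u_k$ and $A=0$. The functions $w_1=u_1+i\zeta\overline{u}_2$ and $w_2=u_2-i\zeta\overline{u}_1$ satisfy $\ud w_k\equiv\theta_k$ modulo $\ud\zeta$, so they are holomorphic on $Y$. For each $\zeta$ the map $u\mapsto w$ is a real linear isomorphism. Therefore $(\zeta,w_1,w_2)$ identifies $Y$ with $\ccc^3$, and Theorem \ref{main} gives a solution on $\ccc^3$ with flat gauge bundle.

If $N$ is the Eguchi-Hanson space and the removed fiber is one of the two that are biholomorphic to $T^*\ccc\pp^1$, then $Y$ is the total space of $\mathcal{O}(-1)\oplus\mathcal{O}(-1)\to\ccc\pp^1$ by \cite[Section 8]{hitchin}. As in \cite{fei}, we obtain a solution on the resolved conifold.

\subsection{Complete Metrics}

The metrics of Theorem \ref{main} are incomplete in the $\zeta$-direction. This can be remedied by a nonconstant $g$, chosen in the way Fei-Huang-Picard \cite{fhp} do over compact Riemann surfaces. Take $h=0$ and $e^g=s^2t$, where
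\[t=\frac{1}{2}\left(-\alpha+\sqrt{\alpha^2+\alpha's^{-4}}\right)>0.\]
Then $t-\alpha'/(4s^4t)=-\alpha$, so (\ref{reduced}) becomes $\pt\bpt(\alpha\omega')=0$.

To verify this equation, expand $\omega_I$ in the basis $\theta_1\wedge\theta_2$, $\omega'$, $\btheta_1\wedge\btheta_2$ of the complex span of $\omega_I,\omega_J,\omega_K$. Wedging with $\omega'$ shows that the middle coefficient is $\alpha$. Thus $\alpha\omega'$ is the $(1,1)$-part of the closed form $\omega_I$, and so it is $\pt\bpt$-closed. The resulting solution is
\[\omega=t\,\omega'+2i\,t^2s^2\,\ud\zeta\wedge\ud\bzeta.\]
Since $t\to1$ as $\zeta\to\infty$, the function $t$ has a positive lower bound. Hence $\omega$ dominates a multiple of the product metric on $\ccc\times N$, and it is complete whenever $N$ is. This applies to both examples above.

\end{document}
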